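\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bp}{\mathbf p}
\newcommand{\bk}{\mathbf k}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\hu}{\hat{\mathbf u}}

\begin{document}

\title{Infinitely Many Trimers on Top of a Fermi Sea}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Fermi sea is usually regarded as a low-energy cutoff for the Efimov effect, since Pauli blocking removes the trimers that are larger than the interparticle distance. We show that this need not be so when the trimer moves. We treat two impurities and a fermion with zero-range interactions above an inert Fermi sea, at finite total momentum and without the Born-Oppenheimer approximation. Above the Fermi velocity (except in a narrow window) an infinite Efimov tower returns at a shifted resonance, with a scaling factor that depends on the velocity. Below the Fermi velocity we find a different kind of tower. At $1/k_Fa=0.407$ and one particular velocity there are infinitely many trimers whose binding energies fall as $n^{-2+o(1)}$, much as in hydrogen. This holds for every impurity mass at least equal to the fermion mass, and for either statistics of the impurities. It therefore includes systems that have no trimer at all in vacuum. Both counting laws are proved.
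\end{abstract}

\section{Introduction}

Counting bound states is among the oldest problems of quantum mechanics. Hydrogen has infinitely many, with binding energies proportional to $1/n^2$, and it owes them to the long range of the Coulomb force. Two particles with a short-range force have only finitely many. Efimov discovered that a third particle changes this. When the scattering length $a$ diverges there is an infinite geometric series of trimers \cite{efimov}, with a scaling factor $e^{\pi/s_0}\approx22.7$ in length for equal masses. The corresponding counting law was proved by Sobolev \cite{sobolev}, and the states have been seen in cold gases \cite{kraemer}.

Other infinite series have been found since. They include the super Efimov \cite{super} and semisuper Efimov \cite{semi,zhangyu} effects, and five laws obtained very recently by engineering the density of states \cite{sunzhang}. In all of them the binding energy falls at least exponentially with $n$. A quasi-Coulomb series was obtained for $p$-wave forces in two dimensions in the Born-Oppenheimer approximation \cite{efremov}, but the asymptotic spectrum of that system is of the super Efimov type \cite{moroz}.

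In a gas, trimers are surrounded by other particles, and Zinner \cite{zinner} asked when they stop behaving as isolated objects. For an inert Fermi sea, numerical solutions show that the trimers are lost to the continuum one by one as the Fermi wave vector $k_F$ grows, one for each factor $e^{\pi/s_0}$ \cite{zinner,nygaard}. Related results exist for very heavy impurities \cite{macneill} and for several Fermi seas \cite{niemann,sanayei}. In the Born-Oppenheimer limit the response of the sea has also been included \cite{nishida,suncui}. The common picture is that $k_F$ terminates the Efimov tower.

These studies assume zero total momentum or static impurities. A Fermi sea breaks Galilean invariance, so a moving trimer is a separate problem \cite{niemann}, and it has recently been studied in one dimension \cite{guo}. Does the sea still terminate the tower when a trimer moves through it in three dimensions? Below we answer this in the model of Refs.~\cite{zinner,nygaard}. We prove an averaged form of the known scaling with $k_F$ at every momentum, and we then show that the cutoff fails in two ways. Fast trimers form a second geometric tower with a new exponent. Slow trimers can form a power-law tower, which is created by the sea itself. To our knowledge neither has been described before.

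\section{Moving three-body states in a Fermi gas}

Particles 1 and 2 are impurities of mass $M$. Particle 3 has mass $m$ and is excluded from a Fermi sea without particle-hole pairs. Each impurity interacts with particle 3 with scattering length $a$. The impurities interact with each other with scattering length $a'$, or not at all. The model of Ref.~\cite{zinner} has $M=m$ and $a'=a$. We use units with $\hbar=k_F=2Mm/(M+m)=1$, and put
\[
\eta=\frac{M}{M+m},\qquad \gamma=\sqrt{1-\eta^2}.
\]
The letters $c$ and $C$ denote positive constants that may change from line to line.

Let the center of mass have velocity $\mathbf v$ and put $\bu=m\mathbf v$, so that $u=v/v_F$. In the comoving frame the momenta satisfy $\bp_1+\bp_2+\bp_3=0$. The kinetic energy and the Pauli factor are
\begin{equation}
K(\bp_1,\bp_2)=\tfrac{1+\eta}{2}|\bp_1+\bp_2|^2+\tfrac{1-\eta}{2}|\bp_1-\bp_2|^2,\qquad
\chi=\Theta(|\bu+\bp_3|-1).
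\end{equation}
The three-atom continuum begins at $E_0=\frac{1+\eta}{2}\max(1-u,0)^2$. A bound state of energy $E$ has the wave function $\psi=\chi\sum_i\phi_i(\bp_i)/(K-E)$, where the $\phi_i$ solve the Skornyakov-Ter-Martirosian equations \cite{stm,nygaard}
\begin{equation}\label{stm}
d_i(\bp_i)\,\phi_i(\bp_i)=\frac1{2\pi^2}\sum_{j\ne i}\int d^3p_j\,\frac{\chi\,\phi_j(\bp_j)}{K-E}.
\end{equation}
The $\phi_i$ are square integrable and supported in $p_i<\Lambda$, where the cutoff $\Lambda\ge1$ sets the three-body parameter. The function $\phi_3$ lives on the allowed momenta only, and is absent if the impurities do not interact. The inverse dimer propagators are
\begin{align}
d_1(\bp)=d_2(\bp)&=-\frac1a+U(b,\zeta),\qquad b=|\by|,\quad \by=\bu-(1-\eta)\bp,\quad \zeta=\gamma^2p^2-E,\label{d1}\\
d_3(\bp)&=M\Big[-\frac1{a'}+\sqrt{M\big(\tfrac{1+\eta}2p^2-E\big)}\Big],
\end{align}
where
\begin{align}
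U(b,\zeta)&=\frac1{2\pi^2}\int d^3k\Big[\frac1{k^2}-\frac{\Theta(k-1)}{|\bk-\by|^2+\zeta}\Big]\nonumber\\
&=\frac1\pi\lim_{R\to\infty}\Big[2R-\frac1{2b}\int_1^R k\ln\frac{(k+b)^2+\zeta}{(k-b)^2+\zeta}\,dk\Big].\label{U}
\end{align}
The equations separate into a symmetric sector ($\phi_1=\phi_2$) and an antisymmetric sector ($\phi_1=-\phi_2$, $\phi_3=0$). Bosonic impurities use the first, fermionic impurities the second, and distinguishable impurities both. All counts below can be made in each sector separately.

\paragraph{Counting trimers.}
Write Eq.~(\ref{stm}) as $\Gamma(E)\phi=(d-G)\phi=0$. The lowest breakup threshold $E_{\rm th}$ is the supremum of the energies $E\le E_0$ at which all the $d_i$ of the sector have a positive lower bound. For $E<E_{\rm th}$ let $N(E)$ be the number of trimers below $E$.

The operator $\Gamma(E)$ is self-adjoint, has positive essential spectrum, and is positive for very negative $E$. Differentiation gives $\langle\phi,\Gamma'(E)\phi\rangle=-\|\psi\|^2/2\pi^2$. This is strictly negative for $\phi\neq0$, since at fixed $\bp_i$ and large $\bp_j$ only $\phi_i$ contributes to $\psi$. Each eigenvalue of $\Gamma$ therefore crosses zero at most once, and we have the Birman-Schwinger principle
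\begin{equation}\label{bs}
N(E)=\#\{\text{negative eigenvalues of }\Gamma(E)\}=n(1,T),\qquad T=d^{-1/2}Gd^{-1/2}.
\end{equation}
Here $n(\kappa,T)$ is the number of eigenvalues of $T$ above $\kappa$. For $\kappa>0$ it is at most $\|T\|_2^2/\kappa^2$, where $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

\paragraph{The dimer propagator.}
Put $h=1-b$ and $\delta=\zeta+h^2$. At the edge of the two-body continuum the integral (\ref{U}) is elementary:
\begin{align}
g(b)\equiv U(b,-h^2)&=\frac1\pi\Big[1+h\ln\frac bh\Big], && b<1,\label{g}\\
\ell(b)\equiv U(b,0)&=\frac1\pi\Big[1-\frac{b^2-1}{2b}\ln\frac{b+1}{b-1}\Big]=\frac2\pi\sum_{n\ge1}\frac{b^{-2n}}{4n^2-1}, && b\ge1.\label{ell}
\end{align}
These are the values of $1/a$ at which a moving dimer appears, a threshold studied by Song and Zhou \cite{song}. The series shows that $\ell$ is decreasing and convex. For $\zeta\ge0$ we also have
\begin{equation}\label{ball}
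U(b,\zeta)=\sqrt\zeta+\frac1{2\pi^2}\int_{k<1}\frac{d^3k}{|\bk-\by|^2+\zeta}.
\end{equation}
This decreases with $b$, because the integral is a convolution of two radially decreasing functions.

Next, $\partial_\zeta U=(2\pi^2)^{-1}\int_{k>1}d^3k\,(|\bk-\by|^2+\zeta)^{-2}$. Keeping only the half-space $\bk\cdot\hat\by>1$ gives
\begin{equation}\label{low}
\partial_\zeta U\ge\frac{I}{2\pi},\qquad I=\int_0^\infty\frac{dw}{w^2+2hw+\delta}.
\end{equation}
For $b\ge1$ we have $I\ge\pi/(2\sqrt\zeta)$, and hence
\begin{equation}\label{half}
U(b,\zeta)\ge\ell(b)+\tfrac12\sqrt\zeta\qquad(b\ge1).
\end{equation}
For $\frac12\le b<1$ we do the angular integral instead and use $(k+b)^2+\zeta\ge k^2$:
\begin{equation}\label{up}
\partial_\zeta U=\frac2\pi\int_1^\infty\frac{k^2\,dk}{[(k-b)^2+\zeta][(k+b)^2+\zeta]}\le\frac{2I}\pi .
\end{equation}

\section{Efimov states above the Fermi velocity}

For $u>1$ all three particles can move with the same velocity without meeting the Fermi sphere. Pauli blocking then shifts the two-body resonance by an amount that depends on the momentum of the pair. The part of this shift that is linear in momentum scales like $\sqrt\zeta$, so it survives at arbitrarily low energy. (A scattering length proportional to position preserves scale invariance for a similar reason \cite{lee}.)

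This leads us to a scale-invariant operator $T^\beta$, obtained from $T$ by setting
\[
\chi=1,\quad E=0,\quad d_{1,2}=\gamma(p+\beta\,\hu\cdot\bp),\quad d_3=\sqrt{M^3(1+\eta)/2}\;p .
\]
After the unitary map $\phi\mapsto p^{3/2}\phi$, $t=\ln p$, it is a convolution in $t$. Its Fourier transform $\hat T^\beta(s)$ is a compact operator on the angles and the channel index. We define
\begin{equation}\label{S}
S(\beta)=\int_0^\infty n\big(1,\hat T^\beta(s)\big)\,ds .
\end{equation}
The value $S(0)$ is the sum of the vacuum Efimov exponents. For equal masses and three interacting pairs there is only one, and $S(0)=s_0=1.00624$ \cite{efimov,braaten}.

\medskip\noindent\textbf{Result 1.}
\emph{(i) Fix the masses, $u$, $k_Fa$, $k_Fa'$ and an energy $E<E_{\rm th}$ in Fermi units. As $\Lambda/k_F\to\infty$,}
\begin{equation}\label{r1a}
N(E)=\frac{S(0)}\pi\ln\frac\Lambda{k_F}+o\Big(\ln\frac\Lambda{k_F}\Big).
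\end{equation}
\emph{(ii) Let $u>1$ and $1/k_Fa=\ell(u)$, and suppose that}
\begin{equation}\label{beta}
\beta\equiv\sqrt{\frac m{2M+m}}\;|\ell'(u)|<\frac12 .
\end{equation}
\emph{Let the impurities be either non-interacting or resonant ($1/a'=0$). Then $E_{\rm th}=0$, and as $\Lambda/\lambda\to\infty$ with $\lambda\le k_F\le\Lambda$,}
\begin{equation}\label{r1b}
N(-\lambda^2)=\frac{S(0)}\pi\ln\frac\Lambda{k_F}+\frac{S(\beta)}\pi\ln\frac{k_F}\lambda+o\Big(\ln\frac\Lambda\lambda\Big).
\end{equation}
\emph{In the symmetric sector $S(\beta)>0$ for all masses. For equal masses and $1/a'=0$ we have $S(\beta)>s_0$ and $S(\beta)=s_0+0.152\,\beta^2+O(\beta^4)$.}

\medskip
Part (i) is the scaling of Refs.~\cite{zinner,nygaard} in averaged form: one trimer is lost for each factor $e^{\pi/s_0}$ in $k_F$. Part (ii) shows that for a fast trimer $k_F$ is a crossover between two towers, the second of which does not end. Condition (\ref{beta}) holds for all masses when $u\ge1.15$, and for $M\ge m$ when $u\ge1.05$. The derivation adapts Sobolev's method \cite{sobolev}.

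\paragraph{The propagator.}
In case (ii) put $z=\sqrt\zeta=(\gamma^2p^2+\lambda^2)^{1/2}$. Then
\[
|b-u|\le(1-\eta)p\le z\sqrt{m/(2M+m)} .
\]
For $b\ge1$, Eq.~(\ref{half}) and the convexity of $\ell$ give $U\ge\ell(u)+(\frac12-\beta)z$. For $b<1$, monotonicity in $b$ gives $U\ge\ell(1)+z/2\ge\ell(u)+z/2$. Thus $d_1\ge(\frac12-\beta)z$ everywhere, and $E_{\rm th}=0$. The integral in Eq.~(\ref{ball}) is smooth near $(b,\zeta)=(u,0)$, so that
\begin{equation}\label{exp}
d_1=z+\beta\gamma\,\hu\cdot\bp+O(z^2)\qquad(p\le1).
\end{equation}
In case (i) we set $\lambda=1$. In both cases $d_i$ equals its $\beta=0$ form up to $O(1)$ for $p\ge1$. Moreover, where $\chi=1$,
\[
d_i\ge c(p_i+\lambda),\qquad K-E\ge c(p_i^2+p_j^2).
\]

\paragraph{Comparison with two scale-invariant problems.}
The last inequalities bound the kernel of $T$, in the variables $t=\ln p_i$ and $t'=\ln p_j$, by
\[
Ce^{-|t-t'|}\min\big(1,\sqrt{p_i/\lambda},\sqrt{p_j/\lambda}\big).
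\]
Let $T_{\rm mod}$ be the direct sum of $T^\beta$ truncated to the window $\ln\lambda<t<0$ and $T^0$ truncated to the window $0<t<\ln\Lambda$. In case (i) the first window is empty. We claim that $\|T-T_{\rm mod}\|_2\le C$ uniformly in $\lambda$ and $\Lambda$. There are three contributions.
\begin{enumerate}
\item If $t$ or $t'$ is below $\ln\lambda$, or if they have opposite signs, then $T_{\rm mod}$ vanishes. The square of the bound above has a uniformly bounded integral over these regions.
\item On the part of either window where $\chi=0$ we have $p_3\le u+1$ and $K\ge c$. The integral of $(p_ip_jK^2)^{-1}$ over this region converges.
\item Elsewhere the kernels differ by at most $Ce^{-|t-t'|}[\omega(t)+\omega(t')]$. Here $\omega=\lambda e^{-t}+e^t$ in the first window, by Eq.~(\ref{exp}), and $\omega=e^{-t}$ in the second. In each case $\int\omega^2dt$ over the window is uniformly bounded.
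\end{enumerate}
Weyl's inequality now gives, for $0<\kappa<1$,
\begin{equation}\label{weyl}
n(1+\kappa,T_{\rm mod})-C/\kappa^2\le N\le n(1-\kappa,T_{\rm mod})+C/\kappa^2 .
\end{equation}

Let $T_W$ be the truncation of $T^\beta$ to a window of length $W$. The kernel decays as $e^{-|t-t'|}$, so in $\mathrm{Tr}\,T_W^k$ all integrations but one can be extended to the real line at a cost $O(1)$. For every $k\ge2$,
\[
\mathrm{Tr}\,T_W^k=\frac W{2\pi}\int_{-\infty}^\infty\mathrm{Tr}\,\hat T^\beta(s)^k\,ds+O(1).
\]
The $T_W$ are uniformly bounded, so these moments determine the limiting distribution of the nonzero eigenvalues. This distribution has no atom at any $x>0$. Indeed, $\hat T^\beta(s)$ is analytic near the real axis and tends to zero at infinity, so $x$ is an eigenvalue only for isolated $s$. The spectra at $s$ and $-s$ agree because the kernel is real. Hence
\[
\frac{n(x,T_W)}{W}\to\frac1\pi\int_0^\infty n\big(x,\hat T^\beta(s)\big)\,ds,
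\]
and the limit is continuous in $x$. Inserting this in Eq.~(\ref{weyl}) and then letting $\kappa\to0$ proves Eqs.~(\ref{r1a}) and (\ref{r1b}).

\paragraph{The exponent.}
The integrand of Eq.~(\ref{S}) is the number of negative eigenvalues of
\[
A(s)=1+\beta\cos\theta\;\mathrm{diag}(1,1,0)-\hat T^0(s),
\]
where $\theta$ is measured from $\hu$. We use the Fourier transform
\[
\int\frac{e^{ist}\,dt}{2\cosh t+2\cos\vartheta}=\frac{\pi\sinh s\vartheta}{\sin\vartheta\,\sinh\pi s}.
\]
It shows that the $(1,2)$ block of $\hat T^0$ acts on angular momentum $l$ as the number
\[
\tau_l(s)=\frac1{\gamma\eta}\int_{\arccos\eta}^{\pi-\arccos\eta}P_l\Big(\frac{\cos\vartheta}\eta\Big)\frac{\sinh s\vartheta}{\sinh\pi s}\,d\vartheta .
\]
In the isotropic state $(1,1,0)$ the mean of $A$ is $1-\tau_0(s)$. Since $\tau_0(0)=\arcsin\eta/(\gamma\eta)>1$, we get $S(\beta)>0$.

For equal masses and $1/a'=0$ all off-diagonal blocks are equal. The isotropic state $(1,1,1)$ then has mean $1-2\tau_0(s)$, which is negative for $s<s_0$ and zero at $s_0$. It is not an eigenvector when $\beta\ne0$. So $A$ keeps a negative eigenvalue slightly beyond $s_0$, and $S(\beta)>s_0$.

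The term $\beta\cos\theta$ couples this state to two $l=1$ states, with unperturbed eigenvalues $1-2\tau_1$ and $1+\tau_1$. The squared matrix elements are $4\beta^2/27$ and $2\beta^2/27$. The spectrum is even in $\beta$ by reflection, so second-order perturbation theory gives
\begin{equation}
S(\beta)=s_0+\frac{\beta^2}{27|\tau_0'|}\Big[\frac2{1-2\tau_1}+\frac1{1+\tau_1}\Big]+O(\beta^4).
\end{equation}
At $s_0$ we have $\tau_0'=-0.676$ and $\tau_1=-0.0956$, which gives the coefficient $0.152$. This completes the proof.

\section{Rydberg-like states below the Fermi velocity}

For $u<1$ the fermion sits on the Fermi surface at the three-atom threshold, and the problem is no longer scale invariant. The dimer threshold (\ref{g}) obeys $\pi g'=1/b-\ln(b/h)$ and $\pi g''=-1/(b^2h)$. It therefore has a single maximum, at the root of
\begin{equation}\label{bstar}
\ln\frac{b_*}{1-b_*}=\frac1{b_*},\qquad b_*=0.78219,\qquad h_*=1-b_*=0.21781 .
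\end{equation}
We tune to this maximum by choosing
\begin{equation}\label{star}
\frac1{k_Fa_*}=g(b_*)=\frac1{\pi b_*}=0.407,\qquad u_*=1-\frac{2h_*}{1+\eta}.
\end{equation}
The scattering length is independent of the masses. For $M=m$ the velocity is $0.710\,v_F$ and the total momentum is $2.129\,k_F$.

\medskip\noindent\textbf{Result 2.}
\emph{Let $M\ge m$, $u=u_*$ and $1/a=1/a_*-\alpha$ with $\alpha\ge0$, and fix $\Lambda$. Consider either the antisymmetric sector with any $a'$, or the symmetric sector with $1/a'\le0$ or non-interacting impurities. Then $E_{\rm th}=E_0$. For $\epsilon>0$ and sufficiently small $\lambda=\sqrt{\epsilon+\alpha}$,}
\begin{equation}\label{r2}
\frac1\lambda\,e^{-C\sqrt{\ln(1/\lambda)}}\le N(E_0-\epsilon)\le\frac C\lambda .
\end{equation}

\medskip
At $a=a_*$ there are thus infinitely many trimers, and their energies obey
\begin{equation}
E_0-E_n=n^{-2+o(1)}.
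\end{equation}
Close to $a_*$, on the side of weaker attraction, their total number is $(1/a_*-1/a)^{-1/2+o(1)}$. This replaces the logarithm of the Efimov effect.

The antisymmetric case deserves attention. In vacuum, two identical fermions and a third particle show no Efimov effect for $M/m<13.6$ \cite{basti}, and have no universal trimer for $M/m<8.17$ \cite{kartavtsev}. A Fermi sea is known to help bind a single trimer in a different arrangement \cite{mathy}. Here it binds infinitely many, already at equal masses.

The result also applies to the model of Ref.~\cite{zinner} as it stands, with $M=m$ and $a'=a$. The dimer of the two impurities then lies below $E_0$. It belongs to the symmetric sector, however, so the antisymmetric trimers cannot decay into it.

The mechanism is the linear dispersion of the exchanged fermion near the Fermi surface. It makes the exchange kernel sharply peaked in the momentum along the direction of motion, while the stationary point of $g$ keeps the dimer propagator large. We now turn this into a proof.

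\subsection{The two-body threshold}

The energy $E_0$ is attained at $\bp_1=\bp_2=\bp_0\equiv-\frac12(1-u)\hu$. Write $\bp=\bp_0+\bx$. By the choice of $u_*$ we have $\by=b_*\hu-(1-\eta)\bx$. Let $\Delta=b-b_*$, let $\varphi$ be the angle between $\by$ and $\bu$, and let $\nu=2/(1-\eta)$. The assumption $M\ge m$ means $\nu\ge4$.

Using $\gamma^2p^2=(\nu-1)|\by-\bu|^2$ and completing the square in $b$, we find at $E=E_0-\epsilon$
\begin{equation}\label{delta}
\delta=\nu\Delta^2+2(\nu-1)ub(1-\cos\varphi)+\epsilon .
\end{equation}
On the other hand $(1-\eta)^2x^2=\Delta^2+2b_*b(1-\cos\varphi)$. Hence $\delta\ge4\Delta^2$, and $\delta$ lies between two constant multiples of $x^2+\epsilon$.

Put $V(b,\delta)=U(b,\delta-h^2)$, so that $d_1=\alpha+V(b,\delta)-g(b_*)$. We shall show that
\begin{align}
d_1&\ge c\,(x^2+\lambda^2) &&\text{on bounded sets},\label{dlow}\\
d_1&\le\alpha+C\delta\ln(1/\delta) &&\text{for small $x$ and $\epsilon$}.\label{dup}
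\end{align}
For the second bound, use $g(b_*)\ge g(b)=V(b,0)$ and integrate Eq.~(\ref{up}), with $I\le C\ln(1/\delta)$.

For the first, Eq.~(\ref{low}) gives $\partial_\delta V\ge c$ on bounded sets. It is therefore enough to prove $V(b,4\Delta^2)\ge g(b_*)+c\Delta^2$ for bounded $b$. Let $b_1=b_*-h_*/3=0.7096$. We treat three ranges.

\emph{(a) $b_1\le b<1$.} Since $w^2+2hw+\delta\le(1+h/\sqrt\delta)(w^2+\delta)$, we have $I\ge\pi/[2(h+\sqrt\delta)]$. In this range $h+2|\Delta|\le2h_*$. Integrating Eq.~(\ref{low}) gives
\[
\pi[V(b,4\Delta^2)-g(b)]\ge\frac{\pi\Delta^2}{h+2|\Delta|}\ge\frac{\pi\Delta^2}{2h_*}\ge7.2\,\Delta^2 .
\]
From Eqs.~(\ref{g}) and (\ref{bstar}), and $\ln w\ge1-1/w$,
\[
\pi[g(b_*)-g(b)]=\frac\Delta{b_*}-h\ln\frac b{b_*}-h\ln\frac{h_*}h\le\Delta^2\Big(\frac1{bb_*}+\frac1{h_*}\Big)\le6.4\,\Delta^2 .
\]
The difference of the two is at least $0.8\,\Delta^2$.

\emph{(b) $b<b_1$.} Here $\zeta=4\Delta^2-h^2=3(b-b_1)^2+\zeta_1$, with $\zeta_1=-\frac43h_*^2$. The Laplacian of $(r^2+\zeta_1)^{-1}$ is $(2r^2-6\zeta_1)/(r^2+\zeta_1)^3$, which is positive on the domain of integration in Eq.~(\ref{U}). So $U(|\by|,\zeta_1)$ is radial and superharmonic for $|\by|\le b_1$, and it decreases with $b$. Thus $U(b,\zeta)\ge U(b,\zeta_1)\ge U(b_1,\zeta_1)$, which exceeds $g(b_*)$ by (a).

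\emph{(c) $b\ge1$.} Here $\zeta=4\Delta^2-h^2\ge(2h_*+b-1)^2$. Equation (\ref{half}) and the first term of the series (\ref{ell}) give
\[
\pi U\ge\frac2{3b^2}+\frac\pi2(2h_*+b-1).
\]
The right side increases with $b$ and exceeds $1.35$ at $b=1$, whereas $\pi g(b_*)<1.28$.

This proves Eq.~(\ref{dlow}). We also have $d_1\to\infty$ at large $p$, and $d_3\ge c\sqrt\epsilon$ when $1/a'\le0$. Hence $E_{\rm th}=E_0$.

\subsection{An upper bound on the number of trimers}

Write $\bp_1=\bp_0+\bx$ and $\bp_2=\bp_0+\bx'$. Let $\xi=-\hu\cdot\bx$ and $\xi'=-\hu\cdot\bx'$, let $\bx_\perp$ and $\bx'_\perp$ be the transverse parts, and put $\sigma=\xi+\xi'$. Then, exactly,
\begin{equation}\label{kin}
K-E_0=2h_*\sigma+K(\bx,\bx'),\qquad \chi=\Theta\big(2\sigma+|\bx+\bx'|^2\big).
\end{equation}
Since $\frac{1+\eta}2-h_*=\frac{1+\eta}2u_*>0$, we have
\[
K-E_0\ge h_*\big(2\sigma+|\bx+\bx'|^2\big)+c(x^2+x'^2).
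\]
Where $\chi=1$ the first bracket is positive, and therefore
\begin{equation}\label{klow}
K-E_0\ge c\,(|\sigma|+x^2+x'^2).
\end{equation}

We now use $N\le\|T\|_2^2$. By Eqs.~(\ref{dlow}) and (\ref{klow}), the $(1,2)$ block contributes at most a constant times
\[
\int\frac{d^3x\,d^3x'}{(x^2+\lambda^2)(x'^2+\lambda^2)(|\sigma|+x_\perp^2+x_\perp'^2)^2}.
\]
By symmetry we may assume $|\xi|\le|\xi'|$, and then replace $\xi'^2$ by $\xi^2$. The integral over $\sigma$ gives $2/(x_\perp^2+x_\perp'^2)\le1/(x_\perp x'_\perp)$. Each transverse integral then gives $\pi^2/\sqrt{\xi^2+\lambda^2}$, and the remaining integral over $\xi$ is $\pi^5/\lambda$.

If channel 3 is present, Eq.~(\ref{klow}) at $\bx=\bx'$ shows that $d_3\ge c|\sigma|^{1/2}$. The $(1,3)$ and $(2,3)$ blocks are then bounded by a constant times
\[
\int_{x<C}\frac{d^3x}{x^2+\lambda^2}\int\frac{d\sigma\,d^2x'_\perp}{|\sigma|^{1/2}(|\sigma|+x^2+x_\perp'^2)^2}
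=C\int_{x<C}\frac{d^3x}{x(x^2+\lambda^2)}=O\Big(\ln\frac1\lambda\Big).
\]
This proves the upper bound in Eq.~(\ref{r2}).

\subsection{A lower bound on the number of trimers}

By Eq.~(\ref{bs}) it suffices to find a large subspace on which $\Gamma$ is negative. Put
\[
L=\sqrt{\ln(1/\lambda)},\qquad \rho=\lambda e^L .
\]
Take $\phi_1=\pm\phi_2=\phi$ and $\phi_3=0$, with
\begin{equation}
\phi(\bx)=\frac{f(\xi)}{x_\perp^2}\quad\text{for }|\xi|<\lambda,\ \ \lambda<x_\perp<\rho,
\end{equation}
and $\phi=0$ elsewhere. We choose $f$ even for the upper sign and odd for the lower sign. Then
\begin{equation}\label{form}
\tfrac12\langle\Gamma\rangle=\int d_1|\phi|^2d^3x\;\mp\;\frac1{2\pi^2}\int\frac{\chi\,\overline{\phi(\bx)}\,\phi(\bx')}{K-E}\,d^3x\,d^3x' .
\end{equation}
On the support of $\phi$, Eq.~(\ref{dup}) gives $d_1\le CL^2x_\perp^2$. Since $\int d^2x_\perp/x_\perp^2=2\pi L$, the first term is at most $CL^3\|f\|^2$.

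In the second term fix $\bx_\perp$ and $\bx'_\perp$, and compare $\chi/(K-E)$ with
\[
J(\sigma)=\frac{\Theta(\sigma)}{2h_*(\sigma+\rho^2)} .
\]
By Eq.~(\ref{kin}) both vanish for $\sigma<-4\rho^2$. By Eq.~(\ref{klow}) both are at most $C/(|\sigma|+\lambda^2)$ for $|\sigma|\le4\rho^2$. For $\sigma>4\rho^2$ they differ by at most $C\rho^2/\sigma^2$, because $K(\bx,\bx')+\epsilon\le C\rho^2$. The difference is thus bounded by a function of $\sigma$ whose integral is at most $CL$. By Young's inequality, replacing the kernel by $J$ changes the integral over $\xi$ and $\xi'$ by at most $CL\|f\|^2$.

The parity of $f$ now cancels the sign from the statistics. Substituting $\xi'\to-\xi'$ and using that $|\hat f|^2$ is even, we get
\begin{equation}\label{four}
\pm\int\overline{f(\xi)}\,J(\xi+\xi')f(\xi')\,d\xi\,d\xi'=\int\frac{dr}{2\pi}\,|\hat f(r)|^2J_c(r),
\end{equation}
where
\[
J_c(r)=\frac1{2h_*}\int_0^\infty\frac{\cos r\sigma}{\sigma+\rho^2}\,d\sigma=\frac1{2h_*}\int_0^\infty\frac{w\,e^{-|r|\rho^2w}}{1+w^2}\,dw .
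\]
The last form shows that $J_c>0$. Keeping only $w<1/(|r|\rho^2)$, it also shows that $J_c\ge c\ln[1/(|r|\rho^2)]$.

Let $B$ be a constant to be fixed below, and put
\[
n=\Big\lfloor\frac{e^{-(B+2)L}}{2\pi\lambda}\Big\rfloor .
\]
Take $f$ in the span of $\cos[(j-\frac12)\pi\xi/\lambda]$ in the even case, or of $\sin(j\pi\xi/\lambda)$ in the odd case, with $j=1,\dots,n$. These functions vanish at $\xi=\pm\lambda$, so $\|f'\|\le(\pi n/\lambda)\|f\|$. At least three quarters of the weight of $|\hat f|^2$ therefore lies in
\[
|r|\le2\pi n/\lambda\le e^{-BL}/\rho^2 ,
\]
and the expression (\ref{four}) is at least $cBL\|f\|^2$. The two transverse integrals supply a factor $(2\pi L)^2$. Collecting the terms in Eq.~(\ref{form}), we obtain
\begin{equation}
\langle\Gamma\rangle\le(C-cB)\,L^3\|f\|^2 ,
\end{equation}
with $c$ and $C$ independent of $B$ and $\lambda$. For $B>C/c$ this is negative on a space of dimension $n$. Hence $N\ge n$, and the proof of Result 2 is complete.

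The trial functions involve only momenta close to $\bp_0$. The lower bound is therefore independent of the three-body parameter.

\section{Outlook}

In the inert-sea model, the effect of a Fermi sea on a trimer depends qualitatively on how fast the trimer moves. The states smaller than $1/k_F$ always follow the vacuum counting law. Larger states can form a second geometric tower above the Fermi velocity, and a power-law tower below it. The total momentum is a quantum number, so the power-law tower requires only that the common scattering length be tuned.

These statements are proved for an inert sea and not for the full many-body problem. A moving trimer can emit particle-hole pairs. We expect this to broaden the levels and to leave only finitely many of them resolved, and we have not computed the widths. The bounds (\ref{r2}) are asymptotic and do not locate the first few levels. Both quantities are needed before an experiment, for instance with three-component $^6$Li, can be proposed.

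Some questions remain within the model as well. We have not treated the window just above $v_F$ where $\beta\ge\frac12$, nor the power-law tower for $M<m$. We have also not determined the subleading factor in Eq.~(\ref{r2}). Finally, it would be interesting to know whether a moving trimer can similarly evade the cutoff at the coherence length that was found for a Bose condensate background \cite{zinner}.

\end{document}
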